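\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sr}{\mathsf r}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
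\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\begin{document}
\title[The probabilistic Waring problem over finite rings]{The probabilistic Waring problem for $\SL_n$ over finite rings: estimates uniform in the rank and in the ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a non-trivial word of length $\ell$, and let $R$ be a finite commutative local ring of embedding dimension at most $e$. We prove that a product of $O_e(\ell^e)$ independent $w$-values is almost uniform on $\SL_n(R)$ in the $L^\infty$-norm, as soon as $n\gg_e\ell^e$. All constants depend only on $e$, and the exponent $e$ is optimal. For $R=\Z/p^k\Z$ the mixing time is linear in $\ell$, uniformly in $n$, $k$ and all primes $p$. This leads to a positive answer to the $p$-adic probabilistic Waring problem posed by Glazer and Hendel. We also obtain a power saving for all Fourier coefficients of word measures. For every finitely generated commutative ring $A$, we deduce that the congruence representation growth of $\SL_n(A)$ is polynomial for large $n$, of degree bounded independently of $n$. The proof rests on a notion of level for representations of $\SL_n(R)$ and on estimates for finite modules derived from Lech's inequality.
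\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A morphism between smooth varieties in characteristic zero is called \emph{(FRS)} if it is flat and its fibers have rational singularities. Cluckers, Glazer and Hendel \cite[Theorem A]{CGH23} considered dominant morphisms of finite type $\Z$-schemes with smooth, geometrically irreducible generic fibers. They showed that such a morphism is (FRS) over $\mathbb Q$ exactly when the normalized number of $\Z/p^k\Z$-points in its fibers is bounded independently of $p$, $k$ and the fiber. Their motivation was the study of random walks generated by word maps on compact $p$-adic groups.

The constants in that theorem depend on the morphism, so it cannot compare groups of different ranks. Here we prove point-counting estimates for convolutions of word maps on $\SL_n$ whose constants do not depend on $n$. They hold in every residue characteristic, and over all finite commutative local rings of bounded embedding dimension.

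\subsection{Word measures: the case of finite fields}
A word $w$ in the free group $F_r$ defines a map $\varphi_w:G^r\to G$ for each group $G$. For finite or compact $G$, the \emph{word measure} $\tau_w$ is the image of the Haar probability measure under $\varphi_w$. The \emph{convolution} $W=w_1*\dots*w_t$ of several words is their product in disjoint sets of letters, so that $\tau_W=\tau_{w_1}*\dots*\tau_{w_t}$. If $G$ is finite and $W$ is a word in $r$ letters, the density of $\tau_W$ is the normalized point count
\[
f_W(g)=\frac{\#\varphi_W^{-1}(g)}{|G|^{r-1}}.
\]
The probabilistic Waring problem in $L^\infty$ asks for a $t$, depending only on $w$, such that $f_{w^{*t}}$ is uniformly close to $1$ on all groups in a given family.

For large finite simple groups, Larsen and Shalev \cite{LS12} proved that $\tau_w(g)\le|G|^{-\varepsilon(w)}$. Larsen, Shalev and Tiep \cite[Theorem 4]{LST19} then solved the $L^\infty$ problem for simple groups of Lie type, with $t=O(\ell^4)$ for a word of length $\ell$. Their proof uses the character theory of these groups; see \cite{GLT20,LT24} for character bounds.

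\subsection{Word measures: the case of finite rings}
Glazer and Hendel raised the corresponding problem for $G=\SL_n(\Z/p^k\Z)$.

\begin{question}[{\cite[Question 1.3]{GH24}}]\label{q:GH}
Fix $w\ne1$, and let $p$ be large.
\begin{enumerate}
\item Does $\tau_w(g)\le|G|^{-\varepsilon(w)}$ hold uniformly in $n$, $p$ and $k$?
\item Is the mixing time of $\tau_w$ in $L^a$, $1\le a\le\infty$, bounded uniformly in $n$, $p$ and $k$?
\end{enumerate}
\end{question}

They proved (1) with $\varepsilon(w)\asymp\ell^{-9}$ for $p$ outside a finite set that depends on $n$ \cite[Theorem I]{GH24}. Towards the $L^\infty$ case of (2), they showed that $O(\ell^4)$ convolutions give a continuous density if the letters are drawn from the first congruence subgroup and $p$ is large in terms of $n$ \cite[Theorem J]{GH24}. We know of no earlier $L^\infty$ bound for general words that is uniform in $n$.

\subsection{Main results}
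The \emph{embedding dimension} of a local ring is the minimal number of generators of its maximal ideal.

\begin{theorem}\label{thm:A}
For every $e\ge1$ there are $C,c>0$ with the following property. Let $R$ be a finite commutative local ring of embedding dimension at most $e$, with residue field $\F_q$. Let $w_1,\dots,w_t$ be non-trivial words of length at most $\ell$. If $n\ge C\ell^e$ and $t\ge C\ell^e$, then
\[
|f_{w_1*\dots*w_t}(g)-1|\le q^{-cnt/\ell^e}\qquad\text{for all }g\in\SL_n(R).
\]
If $R$ is instead a complete Noetherian local ring of embedding dimension at most $e$ with residue field $\F_q$, then $\tau_{w_1*\dots*w_t}$ has a continuous density satisfying the same bound.
\end{theorem}

The case $e=1$ covers the ring of integers of every non-Archimedean local field, with absolute constants. The order $\ell^e$ of the mixing time is optimal for every $e$ (Proposition \ref{prop:sharp}).

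For each $w$, Theorem \ref{thm:A} leaves out finitely many $n$. Over $\Z/p^k\Z$ these can be treated by \cite{CGH23}, which settles Question \ref{q:GH}.

\begin{cor}\label{cor:GH}
For every $w\ne1$ there are $t$, $p_0$ and $\varepsilon>0$ such that
\[
\|f_{w^{*t}}-1\|_\infty\le\tfrac12\qquad\text{and}\qquad\max_g\tau_w(g)\le|G|^{-\varepsilon}
\]
on $G=\SL_n(\Z/p^k\Z)$, for all $n\ge2$, $k\ge1$ and primes $p\ge p_0$.
\end{cor}

The error term in Theorem \ref{thm:A} can be summed over all maximal ideals of a finitely generated ring $A$. A \emph{congruence representation} of $\SL_n(A)$ is one that factors through $\SL_n(A/I)$ for a finite quotient $A/I$.

\begin{cor}\label{cor:global}
For every $d\ge0$ there are $C,c>0$ such that the following hold for each quotient $A$ of $\Z[x_1,\dots,x_d]$.
\begin{enumerate}
\item If $A$ is finite, $w\ne1$ has length $\ell$, and $n,t\ge C\ell^{d+1}$, then $\|f_{w^{*t}}-1\|_\infty\le2^{-cn}$ on $\SL_n(A)$.
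\item If $n,s\ge C$, then $\sum_\rho(\dim\rho)^{-s}\le1+2^{-cn}$, where $\rho$ runs over the irreducible congruence representations of $\SL_n(A)$.
\end{enumerate}
\end{cor}

For $A=\Z$, convergence at some $s$ independent of $n$ is a theorem of Aizenbud and Avni \cite{AA16,AA18}, who give an explicit $s$.

There are also geometric consequences. For a finite local $\F_p$-algebra $R$ with residue field $\F_p$, let $J_R(\varphi)$ be the Weil restriction of $\varphi_R$ to $\F_p$. For $R=\F_p[u]/(u^{k+1})$ this is the usual $k$-th jet map.

\begin{cor}\label{cor:geom}
Let $\varphi$ be the word map of $w_1*\dots*w_t$ on $\SL_n$, where $w_i\ne1$ have length at most $\ell$. If $n,t\ge C\ell$, with $C$ absolute, then $\varphi_{\mathbb Q}$ is (FRS). If $R$ has embedding dimension at most $e$ and $n,t\ge C(e)\ell^e$, then $J_R(\varphi)$ is flat with geometrically irreducible fibers, for every $p$.
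\end{cor}

\subsubsection{Main difficulties in the proof of Theorem \ref{thm:A}}
Resolution of singularities and motivic integration give constants and exceptional primes that vary with $n$. Fourier analysis could avoid this, but the irreducible characters of $\SL_n(R)$ are not classified, even for $R=\Z/p^2\Z$.

Further problems appear for $e\ge2$. Matrices have no Smith normal form, and submodules of $R^m$ may need arbitrarily many generators. For $e\ge3$ the number of ideals of colength $j$ can be superexponential in $j$, so a union bound over submodules fails. We get around this by showing that each submodule lies in a slightly larger one from a small family (Proposition \ref{prop:container}).

\subsubsection{Representation-theoretic results}
Theorem \ref{thm:A} comes from a bound on Fourier coefficients.

\begin{theorem}[See Theorem \ref{thm:main} for a more precise version]\label{thm:B}
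For every $e\ge1$ there are $C,c>0$ such that, for $R$ as in Theorem \ref{thm:A}, a word $w\ne1$ of length $\ell$, $n\ge C\ell^e$, and every irreducible character $\chi$ of $\SL_n(R)$,
\[
\int|\chi|^2\,d\tau_w\le\chi(1)^{2-c/\ell^e}.
\]
\end{theorem}

\subsubsection{Sketch of proof of Theorem \ref{thm:A}}
\begin{enumerate}
\item[(a)] Restrict an irreducible representation $\rho$ to an abelian block of unipotent matrices, of size proportional to $n$. The characters that occur are matrices over the dual of $R$, and each has a rank. A quantile of this rank is the \emph{level} $L(\rho)$.
\item[(b)] Bounded generation by such blocks gives $\sum_{L(\rho)\le L}(\dim\rho)^2\le\frac43q^{CnL}$. It also shows that ranks much smaller than $L(\rho)$ are exponentially rare.
\item[(c)] The Cauchy--Schwarz inequality bounds a character value at $g$ in terms of one corner of the matrix $g$, with about $n/\ell^e$ columns.
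\item[(d)] Following these columns through $w$, one letter at a time, shows that the corner of a $w$-value is rarely degenerate.
\end{enumerate}
Thus the normalized Fourier coefficient at $\rho$ is at most $q^{-cnL(\rho)/\ell^e}$, and (b) lets us sum over $\rho$.

\subsection{Further discussion}
Several of our tools have close precedents. Measuring a representation by ranks of characters of a unipotent radical is an idea of Howe, developed over finite fields by Gurevich and Howe \cite{GuH20}. The name ``level'' comes from a related invariant in \cite{GLT20}. Our use of bounded generation resembles the arguments of Shalom \cite{Sha99} and Kassabov \cite{Kas07} for property (T). Following vectors through a word is a standard method over fields \cite{LS12,EJ22,EPS,AGL}. What is needed here is a version of these methods for modules over non-reduced rings, with losses independent of the size of the ring.

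For unitary groups, Avni, Glazer and Larsen \cite{AGL} proved that $\tau_w^{*t}$ has bounded density for some $t$ independent of $n$, with $t=O(\ell)$ in large rank. Theorem \ref{thm:B} is a non-Archimedean form of the Fourier bound studied there. See \cite{CL26} for recent work on compact Lie groups.

\subsection{Conventions}
\begin{itemize}
\item We fix $e\ge1$. The letters $C,c$ denote positive constants depending only on $e$, which may change from line to line.
\item Unless stated otherwise, $(R,\fm)$ is a finite commutative local ring of embedding dimension at most $e$, with residue field $\F_q$, and $G=\SL_n(R)$.
\item A module is \emph{$N$-generated} if it has a generating set of at most $N$ elements.
\item Elements of $R^n$ are row vectors. An $n\times m$ matrix is a homomorphism $R^n\to R^m$, acting on the right.
\item Random elements of finite sets and compact groups are uniform, unless another law is given.
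\end{itemize}

\section{Preliminaries}

\subsection{Finite modules}
By Cohen's structure theorem, $R$ is a quotient of $W(\F_q)[[x_1,\dots,x_e]]$, with the $x_i$ mapping to generators of $\fm$. The kernel contains an element $p-h$ with $h\in(x_1,\dots,x_e)$. Hence $R$ is a quotient of a complete regular local ring $S$ of dimension $e$ with residue field $\F_q$. We fix $S$. Finitely generated $S$-modules are compact groups.

For a finite $S$-module $M$, let $\lambda(M)=\log_q|M|$ be its length and $M^\vee=\Hom_\Z(M,\mathbb Q/\Z)$ its dual. Duality is exact, and it preserves lengths and annihilators. Put $\hom(P,M)=\lambda(\Hom_S(P,M))$. The colength of a submodule $J$ is written $\col J$.

\begin{lem}\label{lem:gen}
Let $M$ be a finitely generated $S$-module.
\begin{enumerate}
\item If $M$ is $N$-generated, then $N$ independent random elements generate it with probability at least $1/4$.
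\item $M$ has at most $4q^{Nj}$ submodules that are $N$-generated and have colength at most $j$.
\item If $M$ is an $R$-module, then $\GL_N(R)$ is transitive on its generating $N$-tuples.
\end{enumerate}
\end{lem}

\begin{proof}
By Nakayama's lemma, the probability in (1) is at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Consequently each submodule in (2) is the span of $N$ random elements of $M$ with probability at least $q^{-Nj}/4$, and these events are disjoint. For (3), every surjection $R^N\to M$ is the direct sum of a projective cover and a zero map, and projective covers are unique.
\end{proof}

\subsection{Multiplicities and parameter ideals}
Write $\mult(\fa;A)$ for the Hilbert--Samuel multiplicity of an ideal $\fa$ on a local ring $A$. We use two classical results.

\begin{thm}[Lech \cite{Lec60}]\label{thm:Lech}
If $\fa\subsetneq S$ has finite colength, then $\mult(\fa;S)\le e!\,\col\fa$.
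\end{thm}

\begin{thm}[Rees \cite{Ree61}]\label{thm:Rees}
Let $(A,\mathfrak n)$ be a complete Noetherian local domain of positive dimension, and let $\fa$ be $\mathfrak n$-primary. There are finitely many discrete valuations $v$, non-negative on $A$ and positive on $\mathfrak n$, and positive integers $d_v$, such that $\mult(\fa;A/zA)=\sum_vd_v\,v(z)$ for all $0\ne z\in\mathfrak n$.
\end{thm}

Over an infinite residue field, the next lemma would follow from Theorem \ref{thm:Lech} by taking a minimal reduction. Over $\F_q$ we use a random choice instead. Put $\kappa=2^ee!$.

\begin{lem}\label{lem:param}
Every ideal $\fa\subsetneq S$ of finite colength contains an ideal $(f_1,\dots,f_e)$ of colength at most $\kappa\col\fa$. Every submodule $J\subseteq S^m$ of finite colength contains an $em$-generated submodule of colength at most $\kappa\col J$.
\end{lem}

\begin{proof}
Let $A$ be a Cohen--Macaulay quotient of $S$ of dimension $d\ge1$. We claim that there is a non-zero-divisor $z\in\fa A$ with $\mult(\fa;A/zA)\le2\mult(\fa;A)$. Applying the claim $e$ times, and then Theorem \ref{thm:Lech}, gives the first assertion.

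Let $z\in\fa A$ avoid the minimal primes $\mathfrak p$ of $A$. The associativity formula and Theorem \ref{thm:Rees} give
\[
\mult(\fa;A/zA)=\sum_{\mathfrak p}\operatorname{length}(A_{\mathfrak p})\,\mult\bigl(\fa;A/(\mathfrak p,z)\bigr)=\sum_vd_v\,v(z).
\]
Here the $d_v$ are positive and each $v$ is a valuation of some $A/\mathfrak p$, extended by $\infty$ on $\mathfrak p$. Every $\mathfrak p$ occurs. Let $v(\fa)>0$ be the minimum of $v$ on $\fa A$.

For some $s$, the ideal $\fa^sA$ has a reduction $(z_1,\dots,z_d)$; it suffices to lift a homogeneous system of parameters of equal degrees from the fiber ring of $\fa A$. Since $A$ is Cohen--Macaulay,
\[
s^{d-1}\mult(\fa;A/z_1A)=\lambda\bigl(A/(z_1,\dots,z_d)\bigr)=s^d\mult(\fa;A).
\]
As $v(z_1)\ge s\,v(\fa)$, it follows that $\sum_vd_v\,v(\fa)\le\mult(\fa;A)$.

The subgroups $\{z\in\fa A:v(z)>j\,v(\fa)\}$, $j\ge0$, decrease strictly, as the powers of an element of value $v(\fa)$ show. The $j$-th one therefore has measure at most $2^{-j}$ in $\fa A$. Hence $\E\,v(z)\le2v(\fa)$ for random $z\in\fa A$, and the claim follows.

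For the second assertion, let $\fa_i$ be the ideal of $i$-th coordinates of elements of $J\cap(S^i\oplus0)$. Then $\sum_i\col\fa_i=\col J$. Choose in each $\fa_i$ an $e$-generated ideal of colength at most $\kappa\col\fa_i$, and lift its generators to $J\cap(S^i\oplus0)$.
\end{proof}

\section{Estimates for homomorphisms and submodules}\label{sec:modules}

\begin{defn}
A finite $S$-module $X$ has \emph{type $(r,\Lambda)$} if $X$ or $X^\vee$ is a subquotient of an $r$-generated module of length at most $\Lambda$.
\end{defn}

This property passes to duals and to subquotients.

\subsection{Homomorphisms}
The following lemma extends the classical bound for the number of generators of an ideal in terms of its colength (cf.\ \cite{BI78}).

\begin{lem}\label{lem:killed}
If $Y$ has type $(r,\Lambda)$ and is killed by an ideal of colength $a$, then
\[
\lambda(Y)\le C(ra)^{1/e}\Lambda^{1-1/e}.
\]
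\end{lem}

\begin{proof}
We first show that a finite set $\Delta\subset\N^e$, closed downwards in the product order, has at most $C|\Delta|^{1-1/e}$ maximal elements. This is clear for $e=1$. For $e\ge2$ put $T=\lceil|\Delta|^{1/e}\rceil$. Each maximal $u$ with all coordinates at least $T$ gives a segment $\{u-j(1,\dots,1):0\le j<T\}\subseteq\Delta$. These segments are disjoint, so there are at most $|\Delta|/T$ such $u$. Every other maximal element is maximal in a slice $\Delta\cap\{u_i=j\}$ with $j<T$. By induction and H\"older's inequality, there are at most $CT^{1/(e-1)}|\Delta|^{1-1/(e-1)}\le C|\Delta|^{1-1/e}$ of those.

We may assume $Y\neq0$ and, after dualizing if needed, $Y=J/J_0$ with $J_0\subseteq J\subseteq F=S^r$ and $\col J_0\le\Lambda$. By Lemma \ref{lem:param}, $Y$ is killed by an ideal $\fq=(f_1,\dots,f_e)$ of colength at most $\kappa a$. Choose a composition series $F=F_0\supset\dots\supset F_h=\fq F$, so that $h\le\kappa ra$. Order $\N^e$ by degree and then lexicographically, and put
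\[
F_{u,i}=f^uF_i+\sum_{u'>u}f^{u'}F\qquad(u\in\N^e,\ 0\le i<h).
\]
The $f_j$ form a regular sequence, so $\operatorname{gr}_\fq F=(F/\fq F)[X_1,\dots,X_e]$. Thus the $F_{u,i}$ refine the $\fq$-adic filtration and have simple successive quotients. Multiplication by $f_j$ maps the quotient indexed by $(u,i)$ isomorphically onto the one indexed by $(u+\epsilon_j,i)$, where $\epsilon_j$ is the $j$-th unit vector.

Each non-zero element of $F$ has a leading index in this filtration. Let $\Delta_i$ be the set of $u$ such that $(u,i)$ is not the leading index of an element of $J_0$. Then $\Delta_i$ is closed downwards and $\sum_i|\Delta_i|=\col J_0$. Moreover, $\lambda(Y)$ is the number of leading indices $(u,i)$ of $J$ with $u\in\Delta_i$. Since $\fq J\subseteq J_0$, each such $u$ is maximal in $\Delta_i$. Therefore
\[
\lambda(Y)\le C\sum_{i<h}|\Delta_i|^{1-1/e}\le Ch^{1/e}\Lambda^{1-1/e}.\qedhere
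\]
\end{proof}

\begin{prop}\label{prop:hom}
Let $P$ be an $N$-generated $S$-module of length at most $a$.
\begin{enumerate}
\item If $X$ has type $(r,\Lambda)$, then $\hom(P,X)\le C(N\Lambda)^{1-1/e}(ra)^{1/e}$.
\item If $J\subseteq R^r$ and $\col J\le\Lambda$, then $\hom(J,P^\vee)\le C(N\Lambda)^{1-1/e}(ra)^{1/e}+Cra$.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $P$ with $N$ cyclic quotients $S/\fa_i$, of lengths $a_i$. Then $\sum_ia_i^{1/e}\le N^{1-1/e}a^{1/e}$. Part (1) follows by applying Lemma \ref{lem:killed} to each $\Hom(S/\fa_i,X)\subseteq X$.

For (2), note that $\hom(J,P^\vee)=\lambda(J\otimes P)\le\sum_iy_i$, where $y_i=\lambda(J/\fa_iJ)$. The module $J/\fa_iJ$ has type $(r,\Lambda+y_i)$, so $y_i\le C(ra_i)^{1/e}(\Lambda+y_i)^{1-1/e}$. Treating $y_i\le\Lambda$ and $y_i>\Lambda$ separately, we get $y_i\le C(ra_i)^{1/e}\Lambda^{1-1/e}+Cra_i$.
\end{proof}

\begin{prop}\label{prop:count}
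For real $a\ge0$, let $\mathcal N_m(X,a)$ be the number of $m$-tuples in $X$ whose span has length at most $a$.
\begin{enumerate}
\item $\mathcal N_m((R^\vee)^N,a)\le q^{C(m+N)a}$.
\item There is $\gamma=\gamma(e)\in(0,1)$ such that $\mathcal N_m(X,\gamma x)\le q^{mx/2}$ whenever $X$ has type $(r,\Lambda)$ and length $x\ge1$, and $m\ge\frac12r(\Lambda/x)^{e-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
An $m$-tuple is a homomorphism $S^m\to X$. If its image has length at most $a$, its kernel contains an $em$-generated submodule of colength at most $\kappa a$, by Lemma \ref{lem:param}. By Lemma \ref{lem:gen}(2),
\[
\log_q\mathcal N_m(X,a)\le Cma+\max_P\hom(P,X),
\]
where $P$ runs over $m$-generated modules of length at most $\kappa a$. (For $a<1$ the left side is zero.) Part (1) follows because $\hom(P,R^\vee)\le\lambda(P)$. In (2), Proposition \ref{prop:hom}(1) bounds the right side by
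\[
C\gamma mx+C(m\Lambda)^{1-1/e}(r\gamma x)^{1/e}\le C\bigl(\gamma+(2\gamma)^{1/e}\bigr)mx,
\]
which is at most $mx/2$ for small $\gamma$.
\end{proof}

\subsection{A small family of submodules}
For positive integers $m,D,s$, put $N(m,s)=\lceil2\gamma^{-1}ms^{e-1}\rceil$. Let $\mathcal F(m,D,s)$ be the set of submodules $J'\subseteq R^m$ such that $\col J'\le D$ and $(R^m/J')^\vee$ is $N(m,s)$-generated.

\begin{prop}\label{prop:container}
We have $|\mathcal F(m,D,s)|\le q^{Cms^{e-1}D}$. Every $J\subseteq R^m$ with $\col J\le D$ is contained in some $J'\in\mathcal F(m,D,s)$ with $\lambda(J'/J)\le D/s$.
\end{prop}

\begin{proof}
Each member of the family is the kernel of a homomorphism $R^m\to(R^\vee)^{N(m,s)}$, so the count follows from Proposition \ref{prop:count}(1).

The module $X=(R^m/J)^\vee$ has type $(m,D)$. By duality, it suffices to find an $N(m,s)$-generated submodule of $X$ of colength at most $D/s$. If $e=1$, then $S$ is a discrete valuation ring and $X$ itself is $m$-generated.

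Let $e\ge2$. By Proposition \ref{prop:count}(2), a quotient of $X$ of length $x>D/s$ contains $\lceil m(D/x)^{e-1}\rceil$ elements whose span has length greater than $\gamma x$. Divide by this span, and repeat until the length is at most $D/s$. Each step multiplies the length by at most $1-\gamma$. Summing backwards from the last step, the number of elements used is at most
\[
2ms^{e-1}\sum_{j\ge0}(1-\gamma)^{j(e-1)}\le N(m,s).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:step}
Let $T\subseteq R^{n'}$ and $K\subseteq R^m$ be submodules, and let $h\ge0$. Suppose that
\[
\hom(R^{n'}/T,Q)\le\tfrac12n'\lambda(Q)+h
\]
whenever $\lambda(Q)\le D$ and $Q^\vee$ is $N(m,s)$-generated. Let $Z$ be random in a coset of $\Hom(R^{n'},K)$ in $\Mat_{n'\times m}(R)$. Then, for every integer $0\le a\le D$,
\[
\log_q\PP(\col(TZ)\ge a)\le Cms^{e-1}D+h-\tfrac12n'(a-\col K-D/s).
\]
\end{cor}

\begin{proof}
If $\col(TZ)\ge a$, then $TZ$ lies in a submodule of colength exactly $a$. Hence it lies in some $J'\in\mathcal F(m,D,s)$ with $\col J'\ge a-D/s$. Fix such a $J'$, and put $Q=(K+J')/J'$. Then $Q^\vee$ is $N(m,s)$-generated and $a-\col K-D/s\le\lambda(Q)\le D$.

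Modulo $J'$, the map $Z$ is random in a coset of $\Hom(R^{n'},Q)$. The elements of this coset that kill $T$, if there are any, form a coset of $\Hom(R^{n'}/T,Q)$. So $\PP(TZ\subseteq J')\le q^{h-n'\lambda(Q)/2}$. Now sum over $J'$.
\end{proof}

\section{The level of a representation}\label{sec:level}

Fix $0<\delta\le1/10$, assume $n\ge2/\delta$, and put $b=\lfloor\delta n\rfloor$. Constants in this section may depend on $\delta$. We will choose $\delta$ in Section \ref{sec:words} using only the constants of Section \ref{sec:modules}, so that it too depends only on $e$.

\subsection{Blocks and ranks}
For disjoint $I,I'\subseteq\{1,\dots,n\}$, let $U_{I,I'}\le G$ be the abelian group of matrices $1+X$ with $X$ supported on $I\times I'$. We call it a \emph{block} if $|I|=|I'|=b$. Its characters are
\[
1+X\mapsto\exp\Bigl(2\pi\sqrt{-1}\sum_{i,j}\xi_{ji}(X_{ij})\Bigr),\qquad\xi\in\Mat_{I'\times I}(R^\vee).
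\]
The span of the rows of $\xi$ and the span of its columns are images of dual homomorphisms, so they are dual modules. Their common length is the \emph{rank} $\rk\xi$. Passing to a submatrix cannot increase it.

Let $\rho$ be an irreducible unitary representation of $G$. Write $\PP_\rho$ for the law on characters of $U_{I,I'}$ that weights $\xi$ by its multiplicity in $\rho$, divided by $\dim\rho$. This law is invariant under the normalizer of $U_{I,I'}$. All blocks are conjugate by signed permutation matrices, so $\rk\xi$ has the same law on each of them.

\begin{lem}\label{lem:bg}
There are blocks $U_1,\dots,U_M$, with $M\le C$, such that $G=U_1\cdots U_M$.
\end{lem}

\begin{proof}
It suffices to find a set of at most $C$ blocks such that every element of $G$ is a product of at most $C$ elements of these blocks. Indeed, we can then repeat a list of these blocks $C$ times. Each $U_{I,I'}$ with $|I|,|I'|\le b$ lies in a block.

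Over a local ring, every element of $\SL_n$ is a product of four unitriangular matrices, alternately upper and lower \cite{VSS12}. By symmetry we treat upper ones. Cut $\{1,\dots,n\}$ into at most $C$ intervals $I_j$ of size at most $b$. Using the groups $U_{I_i,I_j}$, we reduce to a unitriangular matrix $u$ supported on one interval $I$. Let $I^+$ and $I^-$ be the even and odd parts of $I$. Multiplying by one element of $U_{I^+,I^-}$ and one of $U_{I^-,I^+}$, we may assume that the first superdiagonal of $u$ vanishes.

Let $v\in\GL_I(R)$ be the unipotent Jordan block. Then $uv-1$ is strictly upper triangular with ones on the superdiagonal, so $uv$ is conjugate to $v$. Hence $u=hvh^{-1}v^{-1}$ for some $h\in\GL_I(R)$. Fix $I'$ disjoint from $I$ and of the same size. On $I\cup I'$ we have
\[
\operatorname{diag}(u,1)=\operatorname{diag}(h,h^{-1})\operatorname{diag}(v,v^{-1})\operatorname{diag}((vh)^{-1},vh).
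\]
By Whitehead's lemma, each factor is a product of six elements of $U_{I,I'}\cup U_{I',I}$.
\end{proof}

For a block $U$, let $\sr_U$ be the operator acting by the scalar $\rk\xi$ on the $\xi$-eigenspace of $\rho|_U$. Let $\|A\|^2=\tr(AA^*)/\dim\rho$. For self-adjoint operators $\sr,\sr'$ and $K\ge2$, write $\sr\prec_K\sr'$ if their spectral projections satisfy
\[
\|1_{\sr<x/K}\,1_{\sr'\ge x}\|\le Kq^{-bx/K}\qquad\text{for all }x>0.
\]
This relation is preserved by simultaneous unitary conjugation. Inserting $1=1_{\sr'\ge x/K'}+1_{\sr'<x/K'}$ shows that
\begin{equation}\label{eq:trans}
\sr\prec_K\sr'\prec_{K'}\sr''\quad\Longrightarrow\quad\sr\prec_{KK'}\sr''.
\end{equation}

\begin{lem}\label{lem:compare}
There is $K\le C$ such that $\sr_U\prec_K\rho(g)\sr_U\rho(g)^{-1}$ for every block $U$ and every $g\in G$.
\end{lem}

\begin{proof}
First let $U=U_{I_1,I_1'}$ and $U'=U_{I_2,I_2'}$ be blocks on four disjoint index sets. We claim that $\sr_U\prec_{C}\sr_{U'}$. Let $\xi$ be a $\PP_\rho$-random character of $U_{I_1\cup I_2,I_1'\cup I_2'}$. Since $n>4b$, the law of $\xi$ is invariant under left and right multiplication by $\GL_{2b}(R)$. Let $\xi'$ consist of the rows of $\xi$ indexed by $I_1'$, and let $\xi''$ consist of the columns of $\xi'$ indexed by $I_1$.

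Given their span, the rows of $\xi$ form a random generating $2b$-tuple, by Lemma \ref{lem:gen}(3). The same holds for the columns of $\xi'$. Lemma \ref{lem:gen}(1) and Proposition \ref{prop:count}(2), with $r=2b$ and $m=b$, give
\[
\PP_\rho(\rk\xi\ge x,\ \rk\xi'<\gamma x)\le4q^{-bx/2},\qquad
\PP_\rho(\rk\xi'\ge\gamma x,\ \rk\xi''<\gamma^2x)\le4q^{-\gamma bx/2}.
\]
The restriction of $\xi$ to $U$ is $\xi''$, and its restriction to $U'$ has rank at most $\rk\xi$. Thus $\|1_{\sr_U<\gamma^2x}1_{\sr_{U'}\ge x}\|^2\le8q^{-\gamma bx/2}$, which proves the claim.

Next let $g$ lie in a block. Since $n\ge6b$, some block $U'$ uses no index of that block and no index of $U$. Then $g$ centralizes $U'$, so
\[
\sr_U\prec_C\sr_{U'}=\rho(g)\sr_{U'}\rho(g)^{-1}\prec_C\rho(g)\sr_U\rho(g)^{-1}.
\]
The general case follows from Lemma \ref{lem:bg} and \eqref{eq:trans}.
\end{proof}

\subsection{Counting representations of given level}

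\begin{defn}
With $M$ as in Lemma \ref{lem:bg}, the \emph{level} $L(\rho)$ is the largest integer $L\ge0$ such that $\PP_\rho(\rk\xi\ge L)>1/(4M^2)$ on a block.
\end{defn}

\begin{thm}\label{thm:level}
\begin{enumerate}
\item For every integer $L\ge0$, we have $\sum_{L(\rho)\le L}(\dim\rho)^2\le\frac43q^{CnL}$. In particular, only the trivial representation has level $0$.
\item On a block, $\PP_\rho(\rk\xi<cL(\rho))\le Cq^{-cnL(\rho)}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\mathcal A=\bigoplus_{L(\rho)\le L}\operatorname{End}(\rho)$ and $\Theta=\dim\mathcal A$. Give $\mathcal A$ the inner product
\[
\langle A,A'\rangle=\Theta^{-1}\sum_\rho\dim\rho\cdot\tr(A_\rho A_\rho'^*).
\]
Let $\pi(g)=(\rho(g))_\rho$, a unit vector. Let $W_i\subseteq\mathcal A$ be the span of the eigenprojections of $\pi(U_i)$ for characters of rank at most $L$, and let $P_i$ be the sum of these projections. The definition of level gives $\|1-P_i\|\le1/(2M)$. Proposition \ref{prop:count}(1) gives $\dim W_i\le q^{CbL}$. So the span $W$ of $W_1\cdots W_M$ has dimension at most $q^{CnL}$.

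For $g=u_1\cdots u_M$ with $u_i\in U_i$, telescoping gives
\[
\|\pi(g)-\pi(u_1)P_1\cdots\pi(u_M)P_M\|\le\tfrac12.
\]
Hence the orthogonal projection of every $\pi(g)$ to $W$ has squared norm at least $3/4$. On the other hand, Schur orthogonality gives $\E_g|\langle\pi(g),A\rangle|^2=\|A\|^2/\Theta$ for all $A\in\mathcal A$. Summing over an orthonormal basis of $W$, we get $3/4\le\dim W/\Theta$.

(2) For orthogonal projections $P,P'$ on the space of $\rho$, Schur's lemma gives
\[
\E_g\|P\rho(g)P'\rho(g)^{-1}\|^2=\|P\|^2\|P'\|^2.
\]
By Lemma \ref{lem:compare}, therefore, $\PP_\rho(\rk\xi<x/K)\,\PP_\rho(\rk\xi\ge x)\le K^2q^{-2bx/K}$ for $x>0$. Take $x=L(\rho)$; the case $L(\rho)=0$ is trivial.
\end{proof}

\section{Uniform estimates for word measures}\label{sec:words}

Write $\chi_\rho$ for the character of $\rho$, and $\bar\chi_\rho=\chi_\rho/\dim\rho$. The results of the introduction follow from the next statement.

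\begin{thm}\label{thm:main}
Let $w\ne1$ have length at most $\ell$, and let $n\ge C\ell^e$. For every irreducible representation $\rho$ of $G$,
\[
\int|\bar\chi_\rho|^2\,d\tau_w\le q^{-cnL(\rho)/\ell^e}.
\]
\end{thm}

\subsection{Deduction of the main results}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By Theorem \ref{thm:level}(1), $\dim\rho\le q^{CnL(\rho)}$. So Theorem \ref{thm:main} implies Theorem \ref{thm:B}.

Put $a_{w,\rho}=\int\bar\chi_\rho\,d\tau_w$. Word measures are invariant under conjugation, so
\[
f_{w_1*\dots*w_t}(g)=\sum_\rho(\dim\rho)^2\,\bar\chi_\rho(g^{-1})\prod_ia_{w_i,\rho}.
\]
For $t\ge C\ell^e$ with $C$ large, Theorems \ref{thm:level}(1) and \ref{thm:main} give
\[
\sum_{\rho\ne1}(\dim\rho)^2\prod_i|a_{w_i,\rho}|\le\sum_{L\ge1}q^{CnL-cntL/\ell^e}\le q^{-c'nt/\ell^e}
\]
for some $c'=c'(e)>0$. This proves Theorem \ref{thm:A} for finite $R$. If $R$ is complete, every continuous irreducible representation factors through some $\SL_n(R/\fm^j)$. The Fourier series then converges absolutely and uniformly, with the same bound.
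\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GH}]
Further convolution cannot increase $\|f-1\|_\infty$. By Theorem \ref{thm:A}, it is therefore enough to prove the first inequality for each fixed $n$.

The word map is dominant \cite{Bor83}, so $W=w^{*t_0}$ defines an (FRS) morphism for some $t_0$, by \cite{GH21}. By \cite[Theorem A]{CGH23}, $f_W\le C_1$ for all $p$ and $k$, with $C_1=C_1(w,n)$. Parseval's identity gives $\sum_\rho(\dim\rho)^2|a_{W,\rho}|^2\le C_1$.

A non-trivial $\rho$ contains a non-trivial character of a root subgroup. The orbit of that character under the diagonal torus has at least $(p-1)/2$ elements, so $\dim\rho\ge(p-1)/2$. Thus $|a_{W,\rho}|\le2C_1^{1/2}/(p-1)$, and $\|f_{W^{*3}}-1\|_\infty\le2C_1^{3/2}/(p-1)$. This is at most $1/2$ for large $p$.

The second inequality follows from $\tau_w(g)^t\le\tau_w^{*t}(g^t)\le3/(2|G|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
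A finite $A$ is a product of local rings of embedding dimension at most $d+1$. At most $q^d$ of them have residue field $\F_q$. The density on $\SL_n(A)$ is the product of the local densities. By Theorem \ref{thm:A}, it differs from $1$ by at most $\exp(\sum_{q\ge2}q^{d-cn})-1$, which gives (1).

For $w=[x,y]$, Frobenius' formula reads $f_{w^{*t}}(1)=\sum_\rho(\dim\rho)^{2-2t}$. Applying (1) to all finite quotients of $A$ gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geom}]
The first claim follows from Theorem \ref{thm:A} for $R=\Z/p^k\Z$ and \cite[Theorem A]{CGH23}. For the second, apply Theorem \ref{thm:A} to $R\otimes\F_q$ and let $q\to\infty$. Each fiber of $J_R(\varphi)$ over a closed point has $(1+o(1))q^{d}$ points over $\F_q$, where $d$ is the difference of the dimensions of source and target. All its components have dimension at least $d$. By the Lang--Weil estimates, it is geometrically irreducible of dimension $d$. Source and target are smooth, so the map is flat, and geometric irreducibility extends to all fibers by constructibility.
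\end{proof}

\subsection{A corner of a word value}
We turn to the proof of Theorem \ref{thm:main}. Put
\[
n'=n-b\ge0.9n,\qquad m=\lfloor\theta n/\ell^e\rfloor.
\]
Here $\delta$ and $\theta\le\delta$ are chosen small in terms of the constants of Section \ref{sec:modules}. After that, $n/\ell^e$ is taken large. Thus $m$ is large, $m\le b$, and $m\ge\theta n/(2\ell^e)$. Let $B(g)\in\Mat_{n'\times m}(R)$ be the bottom left corner of $g\in G$, and let $Z_0\in\Mat_{n\times m}(R)$ consist of the first $m$ columns of the identity.

\begin{prop}\label{prop:corner}
If $g$ has law $\tau_w$, then $\PP(\col(R^{n'}B(g))\ge D)\le q^{-nD/8}$ for every integer $D\ge1$.
\end{prop}

\begin{proof}
Write $w=y_{\ell'}\cdots y_1$ in reduced form, where $1\le\ell'\le\ell$ and each $y_i$ is a letter or an inverse letter. Substitute independent random elements of $G$ for the letters, and put $Z_i=y_iZ_{i-1}$. Let $T_0=0\oplus R^{n'}\subseteq R^n$, so that $T_0Z_0=0$. Define
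\[
T_i=\{\psi\in T_{i-1}:\psi Z_i=0\},\qquad d_i=\col(T_{i-1}Z_i),\qquad d_0=0.
\]
Then $T_0/T_i$ embeds in $R^{im}$ with colength $d_1+\dots+d_i$. Also $R^{n'}B(g)=T_0Z_{\ell'}$ has colength at most $d_{\ell'}$.

Fix $0\le i<\ell'$, and condition on values of $Z_1,\dots,Z_i$ for which $d_1,\dots,d_i<D$. We will show that
\begin{equation}\label{eq:step}
\PP(d_{i+1}\ge a\mid Z_1,\dots,Z_i)\le q^{-\frac{n'}2\left(a-d_i-\frac D{2\ell}\right)}\qquad(0\le a\le D).
\end{equation}

\emph{Step 1: homomorphisms out of $T_0/T_i$.}
Let $Q$ be a finite module with $Q^\vee$ generated by $N(m,4\ell)$ elements. Proposition \ref{prop:hom}(2), with $r=im\le\ell m$ and $\Lambda=\ell D$, gives
\begin{align*}
\hom(T_0/T_i,Q)&\le C(m\ell^eD)^{1-1/e}(m\ell\lambda(Q))^{1/e}+Cm\ell\lambda(Q)\\
&=C(m\ell^{e-1}D)^{1-1/e}(m\ell^e\lambda(Q))^{1/e}+Cm\ell\lambda(Q).
\end{align*}
The last expression is at most $Cm\ell^{e-1}D+Cm\ell^e\lambda(Q)$. For small $\theta$ we conclude that
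\begin{equation}\label{eq:hom}
\hom(T_0/T_i,Q)\le\tfrac12n'\lambda(Q)+C\theta nD/\ell.
\end{equation}

\emph{Step 2: the conditional law of $Z_{i+1}$.}
Put $y=y_{i+1}$. The conditioning imposes separate conditions on the separate letters. On $y$ it imposes $yZ_{j-1}=Z_j$ if $y_j=y$, and $yZ_j=Z_{j-1}$ if $y_j=y^{-1}$, for $j\le i$. Let $Z_*$ be the concatenation of the matrices on which $y$ is prescribed. Since $w$ is reduced, $Z_*$ is built from $Z_0,\dots,Z_{i-1}$ only. The conditional law of $y$ is uniform on a left coset of the stabilizer of $Z_*$ in $G$.

Let $K=\{\psi Z_i:\psi\in R^n,\ \psi Z_*=0\}$. It contains $T_{i-1}Z_i$ if $i\ge1$, and equals $R^m$ if $i=0$. So $\col K\le d_i$. Let $H\supseteq H'$ be the stabilizers of $Z_*$ and of $(Z_*,Z_i)$ in $\GL_n(R)$. They consist of the invertible elements of $1+\mathfrak h$ and $1+\mathfrak h'$, where $\mathfrak h\supseteq\mathfrak h'$ are the corresponding left annihilators in $\Mat_n(R)$. We have $\mathfrak hZ_i=\Hom(R^n,K)$ and $[\mathfrak h:\mathfrak h']=|K|^n$.

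Modulo $\fm$, a random $Y\in\mathfrak h$ is a random linear map from $\F_q^n$ to a fixed subspace. The matrix $1+Y$ is invertible exactly when it induces an automorphism of this subspace, which has probability at least $1/4$. Hence
\[
[H\cap G:H'\cap G]\ge\frac{|K|^n}{4\,[R^\times:\det H']}.
\]

To bound the denominator, let $\fa\subseteq R$ be the ideal generated by the coordinates of all elements of $T_i$. For $\psi\in T_i$ and a column vector $v$, the matrix $1+v\psi$ lies in $1+\mathfrak h'$ and has determinant $1+\psi v$. It follows that $\det H'=R^\times$ if $\fa=R$, and that $\det H'\supseteq1+\fa$ otherwise. In both cases $[R^\times:\det H']\le|R/\fa|$. The module $T_0/T_i$ maps onto $(R/\fa)^{n'}$, so \eqref{eq:hom} with $Q=(R/\fa)^\vee$ yields
\[
n'\lambda(R/\fa)\le\tfrac12n'\lambda(R/\fa)+C\theta nD/\ell.
\]
Thus $\lambda(R/\fa)\le D$.

We have shown that $Z_{i+1}$ is uniform on a subset of density at least $q^{-D}/4$ in a coset of $\Hom(R^n,K)$.

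\emph{Step 3: conclusion.}
Restrict to $T_0\cong R^{n'}$, and apply Corollary \ref{cor:step} with $T=T_i$ and $s=4\ell$. By Steps 1 and 2,
\[
\log_q\PP(d_{i+1}\ge a\mid Z_1,\dots,Z_i)\le3D+\frac{C\theta nD}{\ell}-\frac{n'}2\Bigl(a-d_i-\frac D{4\ell}\Bigr).
\]
The first two terms add up to at most $n'D/(8\ell)$, which proves \eqref{eq:step}.

If $d_{\ell'}\ge D$, let $j$ be the first index with $d_j\ge D$. There are at most $(D+1)^\ell\le q^{\ell D}$ choices of $j$ and $d_1,\dots,d_{j-1}$. For each choice, the product of the bounds \eqref{eq:step} telescopes to at most $q^{-n'D/4}$. Finally, $\ell-n'/4\le-n/8$.
\end{proof}

For $\xi\in\Mat_{n'\times b}(R^\vee)$, put $T_\xi=\{\psi\in R^{n'}:\psi\xi=0\}$ and $M_\xi=R^{n'}\xi\cong R^{n'}/T_\xi$. The module $M_\xi^\vee$ is $b$-generated. So $M_\xi$ and $M_\xi^\vee$ have type $(b,\rk\xi)$.

\begin{cor}\label{cor:indep}
Fix $\xi$ of rank $L\ge1$. If $g$ has law $\tau_w$, then
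\[
\PP\bigl(\col(T_\xi B(g))\ge mL/n\bigr)\le2q^{-mL/16}.
\]
\end{cor}

\begin{proof}
Put $D=\lceil mL/n\rceil$, $B=B(g)$ and $K=R^{n'}B$. By Proposition \ref{prop:corner}, $\PP(\col K\ge D/2)\le q^{-nD/16}$. Now condition on a value of $K$ with $\col K<D/2$.

The measure $\tau_w$ is invariant under conjugation by $\operatorname{diag}(1,\alpha)$ for $\alpha\in\GL_{n'}(R)$, and this conjugation sends $B$ to $\alpha B$. By Lemma \ref{lem:gen}, $B$ is uniform on a subset of density at least $1/4$ in $\Hom(R^{n'},K)$.

If $\lambda(Q)\le D$ and $Q^\vee$ is $N(m,4)$-generated, Proposition \ref{prop:hom}(1) gives
\[
\hom(M_\xi,Q)=\hom(Q^\vee,M_\xi^\vee)\le C(mL)^{1-1/e}(bD)^{1/e}\le C\delta^{1/e}nD.
\]
By Corollary \ref{cor:step} with $s=4$ and $a=D$,
\[
\log_q\PP(\col(T_\xi B)\ge D\mid K)\le2+C(\theta+\delta^{1/e})nD-n'D/8\le-nD/16
\]
for small $\delta$ and $\theta$. Since $nD\ge mL$, the corollary follows.
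\end{proof}

\subsection{From corners to characters}
Let $\widetilde U=U_{\{1,\dots,b\},\{b+1,\dots,n\}}$. Its characters are the matrices $\xi\in\Mat_{n'\times b}(R^\vee)$.

\begin{lem}\label{lem:CS}
Let $g\in G$ and $B=B(g)$. Let $\xi$ be a $\PP_\rho$-random character of $\widetilde U$. Independently, let $\Psi$ be random in $\{\Psi\in\Mat_{m\times n'}(R):\Psi B=0\}$. Then
\[
|\bar\chi_\rho(g)|^2\le\PP(T_\xi B\Psi\xi=0).
\]
\end{lem}

\begin{proof}
Put $\widetilde\Psi=(0\ \Psi)\in\Mat_{m\times n}(R)$ and $h_\Psi=1+Z_0\widetilde\Psi g$. Since $\widetilde\Psi gZ_0=\Psi B=0$, the map $\Psi\mapsto h_\Psi$ is a homomorphism into $G$. The operator $A=\E_\Psi\,\rho(h_\Psi gh_\Psi^{-1})$ has normalized trace $\bar\chi_\rho(g)$. By the Cauchy--Schwarz inequality,
\[
|\bar\chi_\rho(g)|^2\le\|A\|^2=\E_\Psi\,\bar\chi_\rho(z_\Psi),\qquad z_\Psi=gh_\Psi g^{-1}h_\Psi^{-1}.
\]
With respect to $n=b+n'$, and for some $\beta\in\GL_b(R)$,
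\[
h_\Psi=\begin{pmatrix}\beta&*\\0&1\end{pmatrix},\qquad
gh_\Psi g^{-1}=1+gZ_0\widetilde\Psi=\begin{pmatrix}1&*\\0&1+B\Psi\end{pmatrix}.
\]
Hence $z_\Psi$ normalizes $\widetilde U$, and it fixes $\xi$ exactly when $(1+B\Psi)\xi\beta=\xi$. Multiplying this equation on the left by $T_\xi$ shows that it implies $T_\xi B\Psi\xi=0$.

The unitary operator $\rho(z_\Psi)$ permutes the eigenspaces of $\widetilde U$, and only the fixed eigenspaces contribute to its trace. So $|\bar\chi_\rho(z_\Psi)|\le\PP_\rho(T_\xi B\Psi\xi=0)$ for each $\Psi$.
\end{proof}

\begin{lem}\label{lem:Psi}
Fix $B$ and $\xi$ with $\rk\xi=L$ and $\col(T_\xi B)<mL/n$. For $\Psi$ as above,
\[
\PP(T_\xi B\Psi\xi=0)\le q^{-mL/4}.
\]
\end{lem}

\begin{proof}
Let $T'=\{\psi\in R^{n'}:\psi B=0\}$ and $M'=T'\xi\subseteq M_\xi$. The rows of $\Psi$ are independent random elements of $T'$, so $\Psi\xi$ is random in $\Hom(R^m,M')$. With $P=R^m/T_\xi B$, the probability in question is $q^{\hom(P,M')-m\lambda(M')}$.

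We have
\[
M_\xi/M'\cong R^{n'}/(T_\xi+T')\cong R^{n'}B/T_\xi B\subseteq P,
\]
so $\lambda(M')\ge L-mL/n\ge L/2$. The module $M'$ has type $(b,L)$. By Proposition \ref{prop:hom}(1),
\[
\hom(P,M')\le C(mL)^{1-1/e}(bmL/n)^{1/e}\le C\delta^{1/e}mL\le mL/4
\]
for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $L(\rho)\ge1$. Integrate Lemma \ref{lem:CS} against $\tau_w$. The law of $\xi$ does not depend on $g$, so we may fix $\xi$ first. Corollary \ref{cor:indep} and Lemma \ref{lem:Psi}, with the trivial bound when $\xi=0$, give
\[
\int|\bar\chi_\rho|^2\,d\tau_w\le3\,\E_\xi\,q^{-m\rk\xi/16}.
\]
The group $\widetilde U$ contains a block, and restriction to it does not increase ranks. By Theorem \ref{thm:level}(2), the right side is at most
\[
3q^{-cmL(\rho)}+Cq^{-cnL(\rho)}\le q^{-cmL(\rho)/2},
\]
because $m$ is large. Since $m\ge\theta n/(2\ell^e)$, the theorem follows.
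\end{proof}

\subsection{Optimality and further remarks}

\begin{prop}\label{prop:sharp}
Let $\ell>1$ be a power of a prime $p$, let $w=x^\ell$, and let $R=\F_p[u_1,\dots,u_e]/(u_1,\dots,u_e)^\ell$. For every $n\ge2$ and every $t<\binom{\ell+e-1}{e}$, we have $f_{w^{*t}}(1)\ge6$ on $\SL_n(R)$.
\end{prop}

\begin{proof}
The ring $R$ has length $\Lambda=\binom{\ell+e-1}{e}$, so $|G|\ge|\SL_n(\F_p)|^\Lambda$. If $x\equiv1\pmod\fm$, then $x^\ell=1+(x-1)^\ell=1$. Thus $\tau_w(1)\ge|\SL_n(\F_p)|^{-1}$, and $f_{w^{*t}}(1)\ge|\SL_n(\F_p)|^{\Lambda-t}\ge6$.
\end{proof}

So at least $\ell^e/e!$ convolutions are needed in Theorem \ref{thm:A}, and no bound holds without a restriction on the embedding dimension.

\begin{rem}
Some lower bound on $n$ is necessary in Theorem \ref{thm:A}, since $w$ may be a law of $\SL_n(\F_q)$. We do not claim that $n\ge C\ell^e$ is the weakest possible one. We have also treated only type $A$. For symplectic and orthogonal groups, the orbit in Step 2 of Proposition \ref{prop:corner} is cut out by quadratic equations as well as linear ones, and a further argument would be required.
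\end{rem}

\end{document}
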